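\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{graphicx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Lo}{\textsc{Lo}}
\newcommand{\Hi}{\textsc{Hi}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Repair}{\textsc{Repair}}
\renewcommand{\paragraph}[1]{\par\vspace{0.2cm}\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\vspace{0.12cm}\noindent\textit{#1}}

\title{External Memory Planar Point Location\\ without Multislab Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iacono, Karsin and Koumoutsos showed that a connected planar subdivision with
$N$ edges and faces of constant size can be kept in linear space in external
memory, with $O(\log_B^2 N)$ I/Os per point location query and
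$O((\log_B N)/B^{1-\epsilon})$ amortized I/Os per update. We give a simpler
proof, with the same bounds and assumptions. It uses one kind of secondary
structure, a buffered priority search tree. Segments are never cut into pieces,
insertions and deletions share one procedure, and queries do not modify the
structure. The only outside results needed are sorting and median selection.
\end{abstract}

\section{Introduction}

In \textit{dynamic planar point location} we maintain a connected polygonal
subdivision $\Pi$ of the plane while edges are inserted and deleted, and we must
report the face containing a query point. When faces have constant size, the
problem reduces to \textit{vertical ray shooting}: among $N$ interior-disjoint
segments, find the first one above the query point.

Geographic data sets are often too large for main memory, so we work in the
External Memory model~\cite{AV88}. Data moves between a disk and a memory of
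size $M$ in blocks of size $B$, and only these transfers, called I/Os, are
counted.

\subsection{Previous Work}

\paragraph{RAM Model.}
Cheng and Janardan~\cite{CJ92} obtained $O(\log^2 N)$ query time and $O(\log N)$
update time in linear space. They attach priority search trees~\cite{McC85} to
the nodes of an interval tree, and search each one along two paths. Chan and
Nekrich~\cite{CN15} later brought both bounds within a factor
$O((\log\log N)^2)$ of $\log N$.

\paragraph{External Memory Model}
(see Table~\ref{tab:results}). An external interval tree~\cite{AV03} has large
fan-out, so a segment can cross many slab boundaries of one node. The usual
response~\cite{AABV99,AV04,ABR12} is to cut the segment in three. The ends go to
\textit{left} and \textit{right structures}, and the middle goes to a
\textit{multislab structure}. The last is awkward to maintain, since its
segments are only partially ordered and an insertion can invalidate a total
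order chosen earlier.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\linewidth}{!}{
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Query & Insertion & Deletion\\ \hline
Agarwal et al.~\cite{AABV99} (monotone $\Pi$) & $O(\log_B^2N)$ & $O(\log_B^2N)$ & $O(\log_B^2N)$\\
Arge and Vahrenhold~\cite{AV04} & $O(\log_B^2N)$ & $O(\log_B^2N)$ & $O(\log_BN)$\\
Arge et al.~\cite{ABR12} & $O(\log_B^2N)$ & $O(\log_BN)$ & $O(\log_BN)$\\
Munro and Nekrich~\cite{MN19} & $O(\log_BN\log^3\log_BN)$ & $O(\log_BN\log^2\log_BN)$ & $O(\log_BN\log^2\log_BN)$\\ \hline
Iacono et al.~\cite{IKK19}, reproved here & $O(\log_B^2N)$ & $O((\log_BN)/B^{1-\epsilon})$ & $O((\log_BN)/B^{1-\epsilon})$\\ \hline
\end{tabular}}
\caption{Linear-space structures, with worst-case query cost and amortized update cost.}
\label{tab:results}
\end{table}

\paragraph{Fast Updates in External Memory.}
Buffering~\cite{Arge03} lowers the update cost of a dictionary to
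$O((\log_BN)/B^{1-\epsilon})$~\cite{BF03}. Brodal~\cite{Bro16} did the same for
the external priority search tree of~\cite{ASV99}, with amortized query bounds.
Iacono, Karsin and Koumoutsos~\cite{IKK19} reached this update cost for point
location by buffering the interval tree, the left and right structures, and the
multislab structure. We know of no other proof of their theorem. More recent
dictionaries~\cite{DIN22,BRS25} match the bounds of~\cite{BF03} in the worst
case when memory can hold all updates buffered along a path. That assumption is
not available here.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{IKK19}.

\begin{theorem}[Main result]\label{thm:main}
Let $0<\epsilon\le1/2$ be a constant. A connected polygonal subdivision with $N$
edges and faces of constant size can be maintained deterministically in $O(N)$
space, so that point location takes $O((1/\epsilon)^2\log_B^2N)$ I/Os in the
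worst case, and inserting or deleting an edge takes
$O(\log_BN/(\epsilon B^{1-\epsilon}))$ amortized I/Os. Construction takes
$O((N/B)\log_BN)$ I/Os.
\end{theorem}

Throughout, the fan-out and the buffer size are
\[
 f=\max\{4,\lceil B^{\epsilon/3}\rceil\}
 \qquad\text{and}\qquad
 b=\lceil B/f^2\rceil=\Theta(B/f^2),
\]
and $h=\Theta(\log_fN)=O((1/\epsilon)\log_BN)$ is an integer that bounds the
number of levels of every tree we use.

We store each segment, whole, at \emph{every} slab boundary that it meets in its
node of the interval tree. A query then needs only the two boundaries next to
it, so left and right structures suffice. Section~\ref{sec:left} provides them.

\begin{theorem}[Left/right structure]\label{thm:left}
Let $\ell$ be a vertical line. Consider a set of interior-disjoint segments
meeting $\ell$, given in bottom-to-top order in $n\ge1$ groups of at most $B$
segments, and then subjected to $m$ updates, where $n+m=O(N)$. It can be kept in
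a \emph{left (right) structure} with the following properties.
\begin{enumerate}[(a)]
\item With $O(1)$ blocks at the root held in memory, an update costs $O(h/b)$
amortized I/Os. The $m$ updates allocate $O(m/b)$ new blocks in total.
\item Given a point $q$ on or to the left (right) of $\ell$, and a list $X$ of
at most $bh$ further updates, we can shoot a ray from $q$ in the set that would
result from $X$, using $O(h)$ I/Os in the worst case.
\item The set can be listed from bottom to top in $O(n+m/B)$ I/Os.
\end{enumerate}
\end{theorem}

The copies multiply the update cost by $O(f)$, which our choice of $f$ absorbs.
They would also multiply the space and the construction cost. In
Section~\ref{sec:bundle} we avoid this by letting the structures of one node
share their leaf blocks until they write to them.

\begin{theorem}[Bundle]\label{thm:bundle}
Let $\ell_1,\dots,\ell_d$ be $O(f)$ vertical lines in left-to-right order, not
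necessarily distinct. Let $S$ be a set of $K=O(N)$ interior-disjoint segments,
each meeting at least one of the lines. Suppose that for each $i$ we are given
the list $L(\ell_i)$ of segments for which $\ell_i$ is the first line met,
sorted along $\ell_i$. Then, using $O(f+K/B)$ I/Os and blocks in total, we can
build for every $i$ a left and a right structure on all segments of $S$ that
meet $\ell_i$, each with $n\le1+K/B$. We call this collection a \emph{bundle}.
\end{theorem}

This static construction replaces the multislab structure of~\cite{IKK19},
together with its insertion, deletion and query algorithms, its unit segments,
its dynamic total order, and its use of the segment sorting algorithm
of~\cite{AVV07}. Our second change is the query in Theorem~\ref{thm:left}(b). A
segment whose deletion is still buffered may cross newer segments and mislead a
search. In~\cite{IKK19}, queries push deletions down the tree. We leave them in
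place and show by counting that they cause few wrong turns.

The other ingredients are known. The buffered interval tree
follows~\cite{IKK19,AV03}, and the updates of Section~\ref{sec:left} are a
streamlined form of Brodal's~\cite{Bro16}. Paying a factor $f$ for new segments
and rebuilding periodically is the idea behind the unit segments
of~\cite{MN19,IKK19}. Our query is the two-path search of~\cite{CJ92}, made
tolerant of errors in the spirit of searching with lies~\cite{RMKWS80,AD91}.
Read-only queries on a copy of the buffers appear in~\cite{DIN22}.

\subsection{Notation and Preliminaries}

\paragraph{External Memory Model.}
As in~\cite{IKK19}, we assume $2\le B\le\sqrt M$ and $M\le N$. Then $O(N)$
elements can be sorted in $O((N/B)\log_BN)$ I/Os~\cite{AV88}. The median of $t$
elements can be found in $O(1+t/B)$ I/Os by the algorithm of~\cite{BFPRT73},
which only scans its lists. We keep $O(f)$ blocks in memory at a time. They fit
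once $B$ exceeds an absolute constant, and for smaller $B$ keeping them on disk
costs only a constant factor. An amortized bound of $u$ means that construction
and any $m$ updates together cost at most the construction bound plus $mu$.

\paragraph{Ray-shooting Queries.}
After the usual symbolic shear, no segment is vertical. We take the $x$-range of
a segment to be half-open, $[x_1,x_2)$, and say that the segment \emph{meets}
the vertical lines in this range. Segments meeting a line are ordered along it
by height, then by slope, then by their coordinates. \emph{Two interior-disjoint
segments have the same order along every line that both meet}, since their
heights differ throughout the interior of their common $x$-range. A ray-shooting
query from $q$ asks for the first segment that meets the vertical line through
$q$ at or above $q$.

\paragraph{Records.}
An update inserts an absent segment or deletes a present one, and leaves the set
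interior-disjoint. We represent it by a \emph{record}: the segment with sign
$+1$ for an insertion and $-1$ for a deletion. Each initial segment has a record
of sign $+1$. The records of a segment thus sum to $1$ if it is present and to
$0$ otherwise. The next lemma is the folklore halving method for finding a
missing number (see~\cite{Ben86}).

\begin{lemma}\label{lem:halve}
Suppose that segments are totally ordered, and that in an unsorted list of $t$
records the records of each segment sum to $0$ or $1$. In $O(1+t/B)$ I/Os we can
find the first segment with sum $1$, or report that there is none.
\end{lemma}
\begin{proof}
Let $s$ be the segment of the median record. If the records of the segments
before $s$ have positive sum, recurse on them. Otherwise return $s$ if its sum
is $1$, and recurse on the records after $s$ if it is not. Each step at least
halves the list, and we finish in memory once it fits in a block.
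\end{proof}

\section{Overall Structure}\label{sec:overall}

Here we derive Theorem~\ref{thm:main} from Theorems~\ref{thm:left}
and~\ref{thm:bundle}, leaving node splits to Section~\ref{sec:split}. We work in
\emph{phases}. A phase starts by building everything from scratch on the current
$N$ segments, and lasts for $\lceil N/f^3\rceil$ updates.

\paragraph{The Data Structure.}
All records of the phase are kept, without cancellation, in a search tree $\cI$
whose leaves are on one level. Records are ordered by the $x$-coordinate of the
left endpoint, with ties broken by time of creation. Each node $v$ holds a list
$Q_v$ of records from its range. At a leaf, $|Q_v|\le2B$. At an internal node,
$Q_v$ is a queue of fewer than $b$ records. Section~\ref{sec:split} shows that
$\cI$ has degree $O(f)$, $O(\log_fN)$ levels, $O(N/B)$ leaves and $O(N/(Bf))$
internal nodes.

The separator between two consecutive children of $v$ has an $x$-coordinate. The
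vertical line there is a \emph{wall} of $v$. The \emph{home} of a segment is the
first node on the search path of its left endpoint that has a wall the segment
meets. If there is no such node, the home is the leaf of that path. Thus a
segment whose $x$-range contains a coordinate in the range of $v$ has its home
in the subtree of $v$ exactly when it meets neither of the walls that delimit
that range. This lets us test locally whether the home is $v$.

\begin{lemma}\label{lem:home}
Let $s$ have home $v$, and let $x$ lie in the $x$-range of $s$. The search for
$x$ reaches $v$, however ties are broken. If it continues to a child of $v$,
then $s$ meets a wall of $v$ adjacent to that child.
\end{lemma}
\begin{proof}
At a proper ancestor of $v$, no wall lies in the $x$-range of $s$, so the whole
range is routed to one child. If $v$ is internal, the range contains both $x$
and a wall of $v$, and hence all walls between them.
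\end{proof}

In particular, all records of a segment are routed through its home. For an
internal node $v$, let $S_v$ consist of the segments with home $v$ whose records
\emph{in proper descendants of $v$} sum to $1$. We store $S_v$ in a bundle on
the walls of $v$, and maintain the following invariant.
\begin{itemize}
\item[$(*)$] Among the records in the range of $v$, those in proper descendants
of $v$ are the oldest.
\end{itemize}
By $(*)$, the segments of $S_v$ were all present at one moment, so they are
interior-disjoint.

\paragraph{Construction and Space Usage.}
We sort the segments by left endpoint, put $B$ records in each leaf, and give
each internal node $f$ children and an empty queue. The last node of a level may
be smaller. Number the walls $1,2,\dots$ from left to right. Wall $i$ belongs to
a node of height $1+\nu$, where $f^\nu$ is the largest power of $f$ dividing
$i$. By sorting and scanning the endpoints, we find the interval of wall numbers
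met by each segment. If it is nonempty, its first number of maximum $\nu$ is the
first wall that the segment meets at its home. One more sort produces all lists
$L(\ell)$, and Theorem~\ref{thm:bundle} builds the bundles in
$\sum_vO(f+|S_v|/B)=O(N/B)$ I/Os. The total is $O((N/B)\log_BN)$.

Later in the phase, let $K_v$ be the size of $S_v$ when its bundle was last
built. A segment leaves its home only when that node splits, and then its bundle
is discarded. So no segment is counted twice, $\sum_vK_v=O(N)$, and the bundles
as built occupy $O(N/B)$ blocks. Each update is applied to $O(f)$ left and right
structures. By Theorem~\ref{thm:left}(a), the phase adds
$O(f\lceil N/f^3\rceil/b)=O(N/B)$ further blocks. The space is therefore $O(N)$
words.

\paragraph{Queries.}
We follow the search path of the $x$-coordinate of $q$. At each internal node
$v$, consider the at most two walls adjacent to the next node of the path. For
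each such wall $\ell$, we scan the queues from the root down to $v$ inclusive,
and collect in $X$ the records whose segments have home $v$ and meet $\ell$.
These are exactly the updates that the structures of $\ell$ have yet to receive,
and $|X|\le bh$. We apply Theorem~\ref{thm:left}(b) to the structure of $\ell$
that faces $q$. At the leaf, we collect from the whole path the records of
segments that have this leaf as home and are hit by the ray, and apply
Lemma~\ref{lem:halve}. By Lemma~\ref{lem:home}, the lowest segment found is the
answer.

\step{Bounding the query cost:}
Each of the at most $h$ nodes costs $O(h)$ I/Os, for a total of
$O(h^2)=O((1/\epsilon)^2\log_B^2N)$.

\paragraph{Insertions and Deletions.}
We append the new record to the queue of the root, which stays in memory, and
\emph{process} the root. Processing a node $v$ has two steps.
\begin{enumerate}
\item If $v$ is internal and $|Q_v|\ge b$, \emph{flush} it: move the $b$ oldest
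records, in order, to the lists of the appropriate children. A moved record
whose segment has home $v$ is also applied to both structures of every wall of
$v$ that it meets. Then process each child.
\item Split $v$ if it is too heavy (Section~\ref{sec:split}).
\end{enumerate}
A node receives at most $b$ records before it is processed, so one flush
suffices. Flushing the oldest records preserves $(*)$.

\step{Bounding the update cost:}
There are four contributions per update.
\begin{enumerate}[(i)]
\item A flush loads $O(f)$ lists and roots, and a record takes part in at most
$h$ flushes. This costs $O(fh/b)$.
\item A record is flushed out of its home at most once, since it stays below its
home afterwards. The resulting $O(f)$ secondary updates cost $O(fh/b)$.
\item Splits cost $O(f^2h/B)$, by Section~\ref{sec:split}.
\item At the end of a phase we sort the records of $\cI$, keep the segments with
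sum $1$, and rebuild. This costs $O((f^3/B)\log_BN)$.
\end{enumerate}
The sum is $O(f^3h/B)=O(\log_BN/(\epsilon B^{1-\epsilon}))$.

\paragraph{Reporting the Face.}
If the ray hits nothing, $q$ is in the outer face. Otherwise we walk around the
face below the edge that was hit. For this we keep both orientations of every
edge in a successor dictionary, ordered by tail and then by angle, and rebuilt
in each phase. The remark at the end of Section~\ref{sec:left} supplies such a
dictionary within our bounds. The next edge of the face is a cyclic successor
around a vertex, found by at most two queries. Since $\Pi$ is connected and the
face has constant size, $O(h)$ I/Os give its whole boundary. This proves
Theorem~\ref{thm:main}.

\section{Left and Right Structures}\label{sec:left}

We prove Theorem~\ref{thm:left} for left structures; right structures are
analogous. The \emph{key} of a segment is its position in the order along
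$\ell$. One segment is \emph{longer} than another if it extends further to the
left, with ties broken by coordinates. We also use \emph{blanks}, which are
placeholders shorter than every segment. Let $k=50fb=\Theta(B/f)$.

\paragraph{The Data Structure.}
We use a B-tree on the keys, with leaves at height $0$. The ranges of the nodes
on a level are half-open intervals that partition the key space. Each node $v$
has a \emph{top} $P_v$ of records and blanks, and a \emph{buffer} $U_v$ of
records. A leaf also has a \emph{bucket} of records. A record is \emph{below}
$v$ if it is in the bucket of $v$ or anywhere in a proper descendant. The
invariants are as follows.
\begin{enumerate}
\item[(I1)] The records of a segment lie on its search path, with newer ones
higher and with at most one in each bucket and each set $P_v\cup U_v$. Their
signs alternate, starting with $+1$ at the bottom.
\item[(I2)] Every entry of $P_v$ is strictly longer than every record in $U_v$
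or below $v$.
\item[(I3)] Between updates, $k\le|P_v|\le2k$ and $|U_v|<b$. A node has at most
$2f$ children, and a bucket has at most $2B$ records.
\end{enumerate}
By (I2), a segment occurs in at most one top. Also, if $P_v$ contains a blank,
then there is no record in $U_v$ or below $v$.

The \emph{header} of $v$ holds its range, top and buffer, and a pointer to its
\emph{page}. The page holds the headers of the children of $v$, or the bucket if
$v$ is a leaf. A header has size $O(B/f)$, so a page takes $O(1)$ blocks. During
updates the header of the root is in memory.

\paragraph{Insertions and Deletions.}
To \emph{deliver} a record to $v$, look in $P_v\cup U_v$ for a record of the
same segment. If there is one, the two cancel. Otherwise add the new record to
$P_v$, and move the shortest entry of $P_v$ to $U_v$, discarding it if it is a
blank. An update delivers its record to the root and calls \Repair\ on the root.

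\step{\Repair$(v)$:}
\begin{enumerate}
\item If $|U_v|\ge b$, \emph{flush} $b$ records from $U_v$. At an internal node,
deliver them to the appropriate children and then repair every child. At a leaf,
add them to the bucket and cancel opposite pairs.
\item If $v$ has more than $2f$ children or more than $2B$ records in its
bucket, split it evenly. Divide the records of $P_v$ and $U_v$ by key, and drop
the blanks. If $v$ was the root, add a new root with empty top and buffer.
\item Call \Fill\ on each resulting node whose top has fewer than $k$ entries,
taking a new root last.
\end{enumerate}

\step{\Fill$(v)$:}
Repeat the following until $|P_v|=2k$. Find the longest segment with a record in
$U_v$ or in the top of a child (in the bucket, if $v$ is a leaf). If there is
none, add a blank to $P_v$. If it has two such records, cancel them. Otherwise
move its record to $P_v$. Whenever the top of a child drops under $k$ entries,
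call \Fill\ on that child at once.

\medskip
Records move one step at a time and cancel when they meet, so (I1) is preserved.
Deliveries and splits clearly preserve (I2). In \Fill, the tops of the children
are nonempty. By (I2), the chosen segment is therefore the longest in $U_v$ or
below $v$, and it has no record further down. Hence \Fill\ preserves (I2) too.
Finally, a node receives at most $b\le B$ records before it is repaired, and
each of its children splits at most once. So one flush and one split, followed
by step~3, restore (I3).

\paragraph{Construction and Space Usage.}
Each of the $n$ groups becomes a leaf with an empty buffer. Its $2k$ longest
segments, padded with blanks if necessary, form the top, and the rest form the
bucket. We group the nodes of each level $f$ at a time, the last group possibly
smaller, until one root remains. Internal nodes start with empty tops and
buffers, and we call \Fill\ on them bottom-up. There are $\lceil n/f^j\rceil$
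nodes of height $j$, so all headers together take $O(1+n/f)$ blocks. We count
the I/Os together with those of the updates.

\step{Bounding the update cost:}
Each flush, split or call to \Fill\ costs $O(1)$ I/Os, including the cost of
suspending and resuming its caller. We count each kind.
\begin{enumerate}[(i)]
\item \emph{Flushes.} A delivery adds at most one record to a buffer, and
nothing else adds any. By induction from the root, each level receives at most
$m$ deliveries and performs at most $m/b$ flushes.

\item \emph{Splits.} Consider the sum over all buckets of the excess of their
size over $B$. It starts at zero, rises by at most one per arriving record, and
falls by $B$ at a split. So there are at most $m/B$ leaf splits. The same
argument for the excess of degrees over $f$ gives at most $m/(Bf^j)$ splits at
height $j$. Hence there are at most $\lceil n/f^j\rceil+m/(Bf^j)$ nodes of
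height $j$, and $O(\log_fN)$ levels.

\item \emph{Fills.} Let
$\Psi=\sum_v(\mathrm{height}(v)+1)(2k-|P_v|)\ge0$. Each entry that \Fill\ adds
to a top lowers $\Psi$ by at least one, so each call accounts for a decrease of
at least $k$. Before the first call of the construction,
\[
 \Psi=2k\sum_{j\ge1}(j+1)\lceil n/f^j\rceil=O(k(1+n/f)),
\]
where the sum is over the internal levels. There are at most $m$ cancellations,
and each raises $\Psi$ by at most $h$. A split at height $j$ raises it by
$O(k(j+1))$, which totals $O(km/B)=O(m)$ by~(ii). Nothing else raises $\Psi$. So
there are $O(1+n/f+mh/k)$ calls.
\end{enumerate}
Thus, \emph{once the leaves exist}, the construction and the $m$ updates cost
\begin{equation}\label{eq:cost}
 O(1+n/f)+O(mh/b)
\end{equation}
I/Os. We allocate new blocks at splits, and we may also write a bucket to fresh
blocks when records are flushed into it. This is $O(m/b)$ blocks in total, which
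proves part~(a).

\paragraph{Listing the Segments.}
Reading a level from left to right gives its records in key order. Starting at
the root, we merge each level into a running list, finish with the buckets, and
cancel opposite pairs. The bounds in~(ii) on the level sizes grow geometrically,
so this takes $O(n+m/B)$ I/Os. This proves part~(c).

\paragraph{Queries.}
Fix $q$ and $X$. A segment is \emph{live} if its records in the tree and in $X$
sum to $1$. It is \emph{active} if it meets the vertical line through $q$. An
active segment is \emph{high} if it meets that line at or above $q$, and
\emph{low} otherwise. We use only two geometric facts.
\begin{enumerate}
\item[(G1)] A segment longer than an active segment is active.
\item[(G2)] Among live active segments, the low ones precede the high ones in
key order.
\end{enumerate}
We want the first live high segment. Let $\kappa$ be its key, or a fictitious
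key after all others if there is no such segment.

A node is \emph{open} if its top consists entirely of active segments. If $v$ is
not open, then by (I2) and (G1) no record below $v$ is active. An open node
\emph{votes high} if at least half of its top is high, and \emph{votes low}
otherwise. The vote ignores whether these segments are live.

The search keeps a list $Z$ of records and two stacks of nodes, \Lo\ and \Hi,
all on disk. Initially $Z$ holds $X$ and the records in the header of the root,
and the root is pushed on \Lo\ if it is open. To \emph{visit} a node, we append
the records in its page to $Z$ and push its open children as follows. Those that
precede the first child voting high (all of them, if none does) go on \Lo, in
increasing key order. The others go on \Hi, in decreasing key order.

We only visit nodes just popped from a stack. So reading \Lo\ from bottom to top
and then \Hi\ from top to bottom always gives disjoint ranges in increasing
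order. The \emph{gap} is the half-open interval of keys between the ranges of
the two topmost nodes; it is unbounded on the side of an empty stack. The query
algorithm is:
\begin{enumerate}
\item Perform $4h+1$ rounds. In each round, write down the current gap, then pop
and visit a node of \Lo, then pop and visit a node of \Hi. Skip a stack if it is
empty.
\item Let $\lambda$ be the median of the left ends of the written gaps, and
$\rho$ the median of their right ends.
\item Apply Lemma~\ref{lem:halve} to the high records of $Z$ with keys in
$[\lambda,\rho)$.
\end{enumerate}

\step{Bounding the query cost:}
There are $O(h)$ visits and $|Z|=O(Bh)$, so each of the three steps takes $O(h)$
I/Os.

\begin{lemma}\label{lem:gaps}
More than half of the written gaps contain $\kappa$.
\end{lemma}
\begin{proof}
Call a node \emph{early} if its range lies entirely before $\kappa$, and
\emph{late} if it lies entirely after. One node per level is neither. A
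\emph{liar} is an open child of a visited node that is early and votes high, or
is late and votes low.

By (G2), the top of a liar contains at least $k/2$ segments that are not live.
Each of them has another record. By (I2), that record is in $X$ or in the buffer
of a proper ancestor of the liar, and all these ancestors were visited. The list
$X$ and the buffers of the visited nodes hold at most $bh+2(4h+1)b\le11bh$
records. Since no segment is in two tops, there are at most $22bh/k<h/(2f)$
liars.

Call a node \emph{misplaced} if it is pushed on \Lo\ without being early, or on
\Hi\ without being late. If a visited node has no liar among its children, then
its early open children go on \Lo\ and its late open children go on \Hi. So
every misplaced node contains $\kappa$ in its range, or is a liar or a sibling
of one. Hence fewer than $h+2f\cdot h/(2f)=2h$ nodes are ever misplaced.

Suppose that a round starts with a gap that misses $\kappa$. Then the topmost
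node of one of the stacks is misplaced. If that stack is \Lo, the node is popped
at once. If it is \Hi, then any nodes that the first visit pushes on \Hi\ have
still smaller keys, so they are misplaced too. In both cases the round pops a
misplaced node. No node is pushed twice, so fewer than $2h$ rounds start in this
way.
\end{proof}

\step{Correctness:}
At the start of each round, every active record missing from $Z$ is below a node
on one of the stacks. So $Z$ contains all active records whose keys lie in a
written gap. By Lemma~\ref{lem:gaps}, some gap containing $\kappa$ has its left
end at or after $\lambda$, and some gap containing $\kappa$ has its left end at
or before $\lambda$. The same holds for right ends and $\rho$. Therefore
$[\lambda,\rho)$ contains $\kappa$ and is covered by written gaps. Step~3 thus
sees \emph{all} records of every high segment with key in $[\lambda,\rho)$. So
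Lemma~\ref{lem:halve} applies and returns the correct answer. This proves
part~(b), and with it Theorem~\ref{thm:left}.

\step{Remark:}
Take any ordered set in place of the segments, let the length order be the key
order, declare every element active, and call an element high if it follows the
query key. Then (G1) and (G2) hold. This gives the successor dictionary used in
Section~\ref{sec:overall}, with linear space, queries in $O(h)$ I/Os, updates in
$O(h/b)$ amortized I/Os, and construction in $O(N/B)$ I/Os after sorting.

\section{Bundle Structure}\label{sec:bundle}

We now prove Theorem~\ref{thm:bundle}.

\paragraph{Total Order.}
We first arrange $S$ in one sequence in which, for every $j$, the segments
meeting $\ell_j$ appear from bottom to top. Let $\pi_0$ be empty. To obtain
$\pi_i$, copy $\pi_{i-1}$, and just before each segment that meets $\ell_i$,
output the remaining segments of $L(\ell_i)$ that are below it on $\ell_i$. At
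the end, output the rest of $L(\ell_i)$.

By induction, $\pi_i$ is correctly ordered along every $\ell_j$. For $j<i$, no
new segment meets $\ell_j$. For $j=i$, we have merged two sorted lists. For
$j>i$, each segment of $\pi_i$ that meets $\ell_j$ also meets $\ell_i$, and the
two orders agree.

Each merge reads and writes sequentially, so we can run all $d$ merges as a
pipeline, with one block of each list in memory. This produces $\pi_d$ in
$O(f+K/B)$ I/Os. The order is never updated.

\paragraph{The Data Structure.}
Cut $\pi_d$ into read-only \emph{chunks} of $B$ segments. For a structure of
$\ell_i$, each chunk that contains a segment meeting $\ell_i$ yields one leaf,
whose group consists of those segments. If there is no such chunk, we use one
empty leaf.

We do not write out the bucket. The header of the leaf stores a pointer to the
chunk and a \emph{cutoff}, and the bucket consists of the segments of the chunk
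that meet $\ell_i$ and are shorter than the cutoff. It can still be read in
$O(1)$ I/Os. \Fill\ only ever removes the longest record of a bucket, which just
changes the cutoff. The first flush into a bucket makes a private copy, and
Theorem~\ref{thm:left}(a) already counts these blocks.

\paragraph{Construction and Space Usage.}
One scan of the chunks writes the leaf headers of all $2d$ structures to $2d$
output streams. Each structure has $n\le1+K/B$ leaves, whose headers fill
$O(1+n/f)$ blocks. By~\eqref{eq:cost}, completing it costs $O(1+n/f)$ further
I/Os, and its internal nodes take $O(1+n/f)$ blocks. Summing over the $O(f)$
structures and adding the chunks gives $O(f+K/B)$, as claimed.

\section{Counting the Restructuring Cost}\label{sec:split}

It remains to keep $\cI$ balanced during a phase.

\paragraph{Our Approach.}
We use weight balancing~\cite{AV03}. The weight $w(v)$ is the number of records
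in the subtree of $v$, including $Q_v$. A node of height $j$ is too heavy if
$w(v)>2Bf^j$. Its weight is then at most $2Bf^j+b$.

A leaf is split at its median record. For an internal node, attribute each
record of $Q_v$ to the child in whose range it lies. The children have already
been processed, so each accounts for at most $2Bf^{j-1}+b\le3Bf^{j-1}$ records.
We can therefore split at a separator that leaves both parts within
$\frac32Bf^{j-1}$ of $w(v)/2$. As $f\ge4$, in both cases the parts have weight
between $\frac12Bf^j$ and $\frac32Bf^j$. We divide $Q_v$ by range and keep its
order, which preserves $(*)$. If $v$ is the root, we first give it a parent with
an empty queue and an empty bundle.

Every node of height $j$, except possibly the last on its level, has weight at
least $\frac12Bf^j$. This gives the bounds on degree, height and number of nodes
stated in Section~\ref{sec:overall}. Every node of height $j$ is created with
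weight at most $\frac32Bf^j$, so $m$ updates cause at most $2m/(Bf^j)$ splits at
that height.

\paragraph{Splitting a Node.}
Let $v$ have parent $p$, and let $\ell$ be the wall at which $v$ is split, now a
wall of $p$. The segments with home $v$ that meet $\ell$ move to $p$, where
$\ell$ is the only wall they meet. The other segments with home $v$ move to one
of the two parts. No other home changes. We rebuild the bundles of $p$ and, if
$v$ is internal, of the two parts. For Theorem~\ref{thm:bundle} we need their
lists $L(\cdot)$.

First list the structures of $p$ and $v$ by Theorem~\ref{thm:left}(c). Dropping
from each listing the segments that meet the preceding wall of the same node
gives the lists $L(\cdot)$ as they stand before the split.
\begin{itemize}
\item \emph{The two parts} take the lists of their walls from $v$, without the
segments that meet $\ell$.
\item \emph{The parent} needs the new list $L(\ell)$. Start from the full
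listing of $\ell$ at $v$, or from an empty list if $v$ is a leaf. Merge in,
with cancellation, the $O(B)$ records of $Q_v$ whose segments move to $p$. The
result is the sorted list of the new members of $S_p$. If $p$ has a next wall
$\ell'$ after $\ell$, remove from $L(\ell')$ the segments that meet $\ell$ and
merge them in as well. They are interior-disjoint, so they are already sorted
along $\ell$. The other lists of $p$ do not change.
\end{itemize}

\step{Bounding the restructuring cost:}
Let $v$ have height $j$. The segments from which a bundle was built and the
updates it has since received correspond to distinct records in the subtree of
its node. Since $w(p)=O(Bf^{j+1})$, each of the $O(f)$ listings takes
$O(f^{j+1})$ I/Os, and so does building each new bundle. The split therefore
costs $O(f^{j+2})$ I/Os. Over all levels, $m$ updates pay
\[
 \sum_{j<h}\frac{2m}{Bf^j}\cdot O(f^{j+2})=O(mf^2h/B),
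\]
which is the bound used in Section~\ref{sec:overall}.

\section{Concluding Remarks}

Buffering makes updates cheap enough that a segment can be stored at every wall
it meets in its home node. The multislab structure is then needed only to save
space, and sharing read-only leaves does that job. We have not improved the
bounds of~\cite{IKK19}. Their conjecture that $O(\log_BN)$ query cost is
possible with the same update cost remains open, as far as we know.

{\small
\begin{thebibliography}{99}
\bibitem{AABV99} P.~K. Agarwal, L.~Arge, G.~S. Brodal, and J.~S. Vitter.
I/O-efficient dynamic point location in monotone planar subdivisions. In
\emph{SODA}, 1999.
\bibitem{AV88} A.~Aggarwal and J.~S. Vitter. The input/output complexity of
sorting and related problems. \emph{Commun. ACM}, 31(9), 1988.
\bibitem{Arge03} L.~Arge. The buffer tree: A technique for designing batched
external data structures. \emph{Algorithmica}, 37(1), 2003.
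\bibitem{ABR12} L.~Arge, G.~S. Brodal, and S.~S. Rao. External memory planar
point location with logarithmic updates. \emph{Algorithmica}, 63, 2012.
\bibitem{ASV99} L.~Arge, V.~Samoladas, and J.~S. Vitter. On two-dimensional
indexability and optimal range search indexing. In \emph{PODS}, 1999.
\bibitem{AV04} L.~Arge and J.~Vahrenhold. I/O-efficient dynamic planar point
location. \emph{Comput. Geom.}, 29(2), 2004.
\bibitem{AVV07} L.~Arge, D.~E. Vengroff, and J.~S. Vitter. External-memory
algorithms for processing line segments in geographic information systems.
\emph{Algorithmica}, 47(1), 2007.
\bibitem{AV03} L.~Arge and J.~S. Vitter. Optimal external memory interval
management. \emph{SIAM J. Comput.}, 32(6), 2003.
\bibitem{AD91} J.~A. Aslam and A.~Dhagat. Searching in the presence of linearly
bounded errors. In \emph{STOC}, 1991.
\bibitem{Ben86} J.~Bentley. \emph{Programming Pearls}, Column~2. Addison-Wesley,
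1986.
\bibitem{BFPRT73} M.~Blum, R.~W. Floyd, V.~Pratt, R.~L. Rivest, and R.~E.
Tarjan. Time bounds for selection. \emph{J. Comput. Syst. Sci.}, 7(4), 1973.
\bibitem{Bro16} G.~S. Brodal. External memory three-sided range reporting and
top-$k$ queries with sublogarithmic updates. In \emph{STACS}, 2016.
arXiv:1509.08240.
\bibitem{BF03} G.~S. Brodal and R.~Fagerberg. Lower bounds for external memory
dictionaries. In \emph{SODA}, 2003.
\bibitem{BRS25} G.~S. Brodal, C.~M. Rysgaard, and R.~Svenning. Buffered
partially-persistent external-memory search trees. arXiv:2503.08211, 2025.
\bibitem{CN15} T.~M. Chan and Y.~Nekrich. Towards an optimal method for dynamic
planar point location. In \emph{FOCS}, 2015.
\bibitem{CJ92} S.~W. Cheng and R.~Janardan. New results on dynamic planar point
location. \emph{SIAM J. Comput.}, 21(5), 1992.
\bibitem{DIN22} R.~Das, J.~Iacono, and Y.~Nekrich. External-memory dictionaries
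with worst-case update cost. In \emph{ISAAC}, 2022. arXiv:2211.06044.
\bibitem{IKK19} J.~Iacono, B.~Karsin, and G.~Koumoutsos. External memory planar
point location with fast updates. In \emph{ISAAC}, 2019. arXiv:1905.02620.
\bibitem{McC85} E.~M. McCreight. Priority search trees. \emph{SIAM J. Comput.},
14(2), 1985.
\bibitem{MN19} J.~I. Munro and Y.~Nekrich. Dynamic planar point location in
external memory. In \emph{SoCG}, 2019. arXiv:1903.06601.
\bibitem{RMKWS80} R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and
J.~Spencer. Coping with errors in binary search procedures. \emph{J. Comput.
Syst. Sci.}, 20(3), 1980.
\end{thebibliography}}

\end{document}
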